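\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak c}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\ca}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\rb}{\le^{+}_{RB}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sset}{\operatorname{set}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{A short construction of a long chain of P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}
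\keywords{P-point, rapid ultrafilter, Rudin-Keisler order, Tukey order}
\subjclass[2020]{03E05, 03E50, 54D80}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Kuzeljevic and Raghavan that, under the
Continuum Hypothesis, some sequence of P-points of length $\cc^+$ is strictly
increasing in both the Rudin-Keisler and the Tukey order. As in their theorem, the
ultrafilters are rapid and the Rudin-Keisler maps are nondecreasing. The same proof
works under Martin's Axiom. Their extension theorem for $\delta$-generic sequences
is obtained as a consequence.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a problem raised by Blass in 1973.

\begin{question}[{\cite[Question 4]{blass}}]\label{q:blass}
Under Martin's Axiom, how long can a well-ordered chain of P-points in the
Rudin-Keisler order be?
\end{question}

Throughout, ultrafilters are non-principal and live on $\omega$. An ultrafilter $\cu$
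is a \emph{P-point} if each countable subfamily of $\cu$ has a pseudo-intersection in
$\cu$, and a \emph{$P_\cc$-point} if this holds for each subfamily of size less than
$\cc$. The two notions agree under the Continuum Hypothesis ($\CH$). An ultrafilter is
\emph{rapid} if each function in $\omega^\omega$ lies everywhere below the increasing
enumeration of one of its members.

\begin{definition}
Let $f(\cv)=\{X\subset\omega:f^{-1}(X)\in\cv\}$. We write $\cu\le_{RK}\cv$ if
$\cu=f(\cv)$ for some $f\in\omega^\omega$, and $\cu\rb\cv$ if $f$ can be taken
nondecreasing (see \cite{lz}). We write $\cu\le_T\cv$ if some inclusion-preserving map
sends $\cv$ onto a base of $\cu$.
\end{definition}

Thus $\rb$ implies $\le_{RK}$, which implies $\le_T$. An ultrafilter has at most $\cc$
Rudin-Keisler predecessors, so the answer to Question \ref{q:blass} is at most $\cc^+$.
For P-points the same bound applies to the Tukey order.

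\begin{theorem}[Dobrinen and Todorcevic \cite{dt}]\label{thm:dt}
If $\cv$ is a P-point and $\cu\le_T\cv$, then this is witnessed by the restriction of a
continuous map from $\mathcal P(\omega)$ to itself. Hence at most $\cc$ ultrafilters
are Tukey below a given P-point.
\end{theorem}

Under Martin's Axiom ($\MA$), Blass \cite{blass} obtained a Rudin-Keisler chain of
P-points of length $\omega_1$. Dobrinen and Todorcevic did the same for the Tukey order
and asked about length $\cc^+$ \cite[Question 54]{dt}. Raghavan and Shelah \cite{rs}
reached every length below $\cc^+$ in both orders, and Starosolski \cite{st} later
showed that $\mathfrak b=\cc$ is enough for this in the Rudin-Keisler order.

Both questions were settled by Kuzeljevic and Raghavan \cite{kr}. Assuming $\CH$, they
built a $\rb$-chain of rapid P-points of length $\cc^+$ which is strictly increasing in
the Tukey order, and they outlined the changes needed under $\MA$. Their induction is
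carried by \emph{$\delta$-generic sequences}, in which each ultrafilter is built to
anticipate the needs of all later ones. Raghavan and Verner \cite{rv} then found a
shorter route, by showing under $\CH$ that Rudin-Keisler chains of rapid P-points of
length less than $\cc^+$ are bounded by rapid P-points. As they point out, their
technique does not produce nondecreasing maps, and so gives a weaker existence theorem
than that of \cite{kr}. The corresponding boundedness statement for $\rb$ appears in
their concluding section; we do not know of a published proof. We prove the following.

\begin{theorem}\label{thm:main}
Assume $\CH$, or just $\MA$. Let $\delta<\cc^+$, and let
$\seq{\cu_\alpha:\alpha<\delta}$ be a sequence of rapid $P_\cc$-points with
$\cu_\alpha\rb\cu_\beta$ for $\alpha<\beta$. Then it extends to such a sequence of
length $\cc^+$ in which $\cu_\beta\not\le_T\cu_\alpha$ whenever $\alpha<\beta$ and
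$\beta\ge\delta$. In particular, there is a sequence of rapid P-points of length
$\cc^+$ which is strictly increasing in each of $\rb$, $\le_{RK}$ and $\le_T$.
\end{theorem}

The outline of the proof comes from \cite{kr} and \cite{rv}. To put an ultrafilter on
top of a chain, one builds a generating tower together with the maps to the chain,
keeps the fibres of these maps large, and uses rapidity to subdivide them. The
simplification lies in what has to be maintained. The recursion in \cite{rv} carries a
decreasing scale of superpolynomial functions which bound the fibres from below, as
well as upper bounds for their traces on the tower. Ours passes no numerical
information from one stage to the next. We ask only that, on the current set of the
tower, the maps commute and the sizes of their fibres tend to infinity along the given
ultrafilters. Each step then comes down to a problem about finitely many maps, which
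has an explicit solution, and one diagonalization lemma does the rest. Tukey strictness
is obtained afterwards by counting.

Apart from textbook consequences of $\MA$, the only result used without proof is
Theorem \ref{thm:dt}, which is also used in \cite{kr}. The proof of Theorem
\ref{thm:main} ends in Section \ref{sec:long}. Section \ref{sec:generic} serves only to
recover the formulation of \cite{kr} in terms of generic sequences.

\section{Preliminaries}

``Almost all'' and ``a.e.''\ always allow finitely many exceptions, and $A\subset^*B$
means that almost all elements of $A$ are in $B$. The elements of $A\subset\omega$ are
listed as $A(0)<A(1)<\cdots$. We write $\lim_\cu h=\infty$ if $\{n:h(n)\ge k\}\in\cu$
for every $k$. Recall that $\MA$ implies that $\cc$ is regular and that rapid
$P_\cc$-points exist.

Let $\Inc$ be the set of nondecreasing unbounded functions in $\omega^\omega$. They are
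finite-to-one, and any nondecreasing unbounded function on a subset of $\omega$ extends
to one of them. For $g\in\Inc$, a set $A$ is \emph{$g$-thin} if $|A\cap[0,n]|\le g(n)$
for all $n$. For infinite $A$ this says that $g(A(l))>l$ for all $l$. So an ultrafilter
is rapid if and only if it contains a $g$-thin set for every $g\in\Inc$.

For finite sets, $r<r'$ means that all elements of $r$ are below all elements of $r'$.
A \emph{block sequence} is a sequence $d$ of nonempty finite sets, indexed by a subset
of $\omega$, with $d(l)<d(l')$ for $l<l'$. If $|r|\ge(l+1)^2$, let
\[
r^{[l]}=\{r(l^2),r(l^2+1),\dots,r(l^2+l)\}.
\]
This set has $l+1$ elements, and
\begin{equation}\label{eq:slice}
\text{if $l<l'$, and $r=r'$ or $r<r'$, then }r^{[l]}<(r')^{[l']}.
\end{equation}

A statement holds \emph{for all small $B\in\cu$} if there is $C\in\cu$ such that it
holds for all $B\in\cu$ with $B\subset^*C$. If $\cu$ is a $P_\cc$-point, then fewer
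than $\cc$ such statements hold simultaneously for all small $B\in\cu$.

\begin{lemma}\label{lem:growth}
Let $\cu$ be a rapid P-point and $\lim_\cu h=\infty$. Then for all small $B\in\cu$ we
have $h(B(l))\ge(l+1)^2$ for almost all $l$.
\end{lemma}

\begin{proof}
As $\cu$ is a P-point, $h$ tends to infinity along a member of $\cu$. By rapidity this
member has a subset $C\in\cu$ with $h(C(l))\ge(2l+1)^2$ for all $l$. If $B\subset^*C$,
then for almost all $l$ we have $B(l)=C(l')$ with $2l'\ge l$.
\end{proof}

The next lemma shows that the maps in a $\rb$-chain commute automatically. The proof is
the classical colouring argument for the case $g=\id$, combined with the edge count
familiar from queue layouts of graphs \cite{hr}.

\begin{lemma}\label{lem:unique}
If $f,g\in\Inc$ and $f(\cv)=g(\cv)$, then $f=g$ on a set in $\cv$.
\end{lemma}

\begin{proof}
Form a graph on $\omega$ by joining $f(x)$ to $g(x)$ whenever they differ. The pairs
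$(f(x),g(x))$ form a chain in the coordinatewise order, so fewer than $2|F|$ of them
lie in $F\times F$ when $F$ is finite and nonempty. Hence every nonempty finite
subgraph has a vertex of degree at most $3$. By induction and compactness the graph is
$4$-colourable. Some colour class $Y$ belongs to $f(\cv)=g(\cv)$, and $f=g$ on
$f^{-1}(Y)\cap g^{-1}(Y)$.
\end{proof}

We now isolate the diagonalization. Fix a nonempty countable set $S$. A
\emph{requirement} is a sequence $R=\seq{R_m:m<\omega}$ of subsets of $S$, and $s$
\emph{meets $R$ at $m$} if $s\in R_m$. A family of requirements is \emph{finitely
satisfiable} if, given finitely many of them, for almost all $m$ some $s\in S$ meets
them all at $m$. Under $\CH$ only part (1) below is needed, since it gives (2) with
$E=\omega$. Part (2) is a form of the theorem of Fremlin and Nyikos \cite{fn} that
$P_\cc$-points are saturating under $\MA$; we include a proof for completeness.

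\begin{lemma}\label{lem:diag}
Let $\cR$ be a finitely satisfiable family of requirements.
\begin{enumerate}
\item If $\cR$ is countable, there are $s_m\in S$ such that each $R\in\cR$ is met by
$s_m$ at $m$ for almost all $m$.
\item Assume $\MA$. If $|\cR|<\cc$ and $\cu$ is a $P_\cc$-point, there are $E\in\cu$
and $s_m\in S$ such that each $R\in\cR$ is met by $s_m$ at $m$ for almost all $m\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enumerate $\cR$, and let $s_m$ meet at $m$ the longest possible initial segment of
the first $m$ requirements.

(2) We may assume that $\cR$ is nonempty and closed under finite coordinatewise
intersections. Consider the pairs $(t,R)$ with $t\in(S\times S)^{<\omega}$, $R\in\cR$,
and $R_m\ne\emptyset$ for all $m\ge|t|$. Put $(t',R')\le(t,R)$ if $t'$ extends $t$,
$R'_m\subset R_m$ for all $m$, and at least one coordinate of $t'(m)$ is in $R_m$
whenever $|t|\le m<|t'|$. Any two conditions $(t,R)$ and $(t,R')$ are compatible:
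extend $t$ by pairs from $R_m\times R'_m$ to a length beyond which $R_m\cap R'_m$ is
never empty. So the poset is ccc. Extending by pairs from $R_m\times R_m$ shows in the
same way that, for $R^*\in\cR$ and $k<\omega$, the conditions with $|t|\ge k$ and
$R\subset R^*$ coordinatewise are dense.

Thus $\MA$ gives $s^0,s^1\in S^\omega$ such that for each $R\in\cR$ and almost all $m$,
either $s^0_m\in R_m$ or $s^1_m\in R_m$. For some $e<2$ all the sets
$\{m:s^e_m\in R_m\}$, $R\in\cR$, are in $\cu$, since otherwise we could intersect a
counterexample for $e=0$ with one for $e=1$. Let $s=s^e$, and let $E\in\cu$ be a
pseudo-intersection of these sets.
\end{proof}

\section{Main lemmas}\label{sec:lemmas}

From now on we assume $\MA$. A \emph{chain} is a sequence
$\seq{\cu_\alpha:\alpha<\delta}$ of rapid $P_\cc$-points with $\cu_\alpha\rb\cu_\beta$
for $\alpha<\beta$. Fix a chain, and maps $\pi_{\beta,\alpha}\in\Inc$
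($\alpha\le\beta<\delta$) with $\pi_{\beta,\alpha}(\cu_\beta)=\cu_\alpha$ and
$\pi_{\alpha,\alpha}=\id$. By Lemma \ref{lem:unique},
\begin{equation}\label{eq:comm}
\pi_{\gamma,\alpha}=\pi_{\beta,\alpha}\circ\pi_{\gamma,\beta}
\text{ on a set in $\cu_\gamma$, whenever }\alpha\le\beta\le\gamma<\delta.
\end{equation}

Measuring a set by the sizes of its fibres goes back to \cite{blass}, and the following
condition is one of those maintained in \cite{rv}.

\begin{definition}
Let $f\in\Inc$. A set $A\subset\omega$ is \emph{$(f,\cu)$-large} if
$\lim_\cu|A\cap f^{-1}(n)|=\infty$.
\end{definition}

\begin{remark}\label{rem:large}
Suppose that $A$ is $(f,\cu)$-large.
\begin{enumerate}
\item $f''A\in\cu$, and every $A'\supset^*A$ is $(f,\cu)$-large.
\item For every $X$, one of $A\cap X$ and $A\setminus X$ is $(f,\cu)$-large.
\item If $\pi,f'\in\Inc$ and $f'=\pi\circ f$ a.e.\ on $A$, then $A$ is
$(f',\pi(\cu))$-large. Indeed, $A\cap f^{-1}(n)\subset A\cap(f')^{-1}(\pi(n))$ for
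almost all $n$.
\end{enumerate}
\end{remark}

The next definition is the whole inductive hypothesis of the construction. The set $A$
will belong to the new ultrafilter, and $f_\alpha$ will map that ultrafilter to
$\cu_\alpha$.

\begin{definition}
Let $0<\gamma\le\delta$ and $\gamma<\cc$, and let
$\bar f=\seq{f_\alpha:\alpha<\gamma}$ be a sequence in $\Inc$. A set is \emph{large at
$\alpha$} if it is $(f_\alpha,\cu_\alpha)$-large. The pair $(A,\bar f)$ is a \emph{cone
of height $\gamma$} if $A$ is large at every $\alpha<\gamma$, and
$f_\alpha=\pi_{\beta,\alpha}\circ f_\beta$ a.e.\ on $A$ whenever
$\alpha\le\beta<\gamma$.
\end{definition}

We need three operations on cones. The first will make the new filter an ultrafilter.

\begin{lemma}\label{lem:decide}
If $(A,\bar f)$ is a cone and $X\subset\omega$, then $(A\cap X,\bar f)$ or
$(A\setminus X,\bar f)$ is a cone.
\end{lemma}

\begin{proof}
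Suppose that $A\cap X$ is not large at $\alpha$ and $A\setminus X$ is not large at
$\beta$. By Remark \ref{rem:large}(3) neither is large at $\max\{\alpha,\beta\}$,
contrary to Remark \ref{rem:large}(2).
\end{proof}

The second will make it a rapid $P_\cc$-point. For finitely many maps it is enough to
keep $k$ points from each of a few fibres.

\begin{lemma}\label{lem:thin}
Let $\gamma$ and $\bar f$ be as in the definition of a cone. Let $\ca$ be a nonempty
family of fewer than $\cc$ sets, any two comparable under $\subset^*$, and each large
at every $\alpha<\gamma$. Suppose that for $\alpha\le\beta<\gamma$ the equation
$f_\alpha=\pi_{\beta,\alpha}\circ f_\beta$ holds a.e.\ on some member of $\ca$. Then
for every $g\in\Inc$ there is a $g$-thin pseudo-intersection $A^*$ of $\ca$ such that
$(A^*,\bar f)$ is a cone.
\end{lemma}

\begin{proof}
As $f_0$ is finite-to-one, there is $h\in\Inc$ with $h(f_0(x))^3\le g(x)$ for all $x$.
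Since $\cu_\alpha$ is a rapid $P_\cc$-point, there is an $(h\circ\pi_{\alpha,0})$-thin
set $B_\alpha\in\cu_\alpha$ along which $|A\cap f_\alpha^{-1}(n)|$ tends to infinity
for every $A\in\ca$. The set $B_{\alpha,m}=B_\alpha\cap\pi_{\alpha,0}^{-1}(m)$ has at
most $h(m)$ elements. For $A\in\ca$, $\alpha<\gamma$ and $k<\omega$, consider the
following requirements at $m$ on a finite set $s\subset\omega$:
\begin{itemize}[leftmargin=4em]
\item[(i)$_A$] $s\subset A\cap f_0^{-1}(m)$ and $|s|\le h(m)^2$;
\item[(ii)$_{\alpha,k}$] $|s\cap f_\alpha^{-1}(n)|\ge k$ for every $n\in B_{\alpha,m}$.
\end{itemize}

Suppose that finitely many of these are given. Let $F$ be the set of ordinals they
mention, and let $k$ bound the integers they mention. Take $A\in\ca$ which is almost
contained in every set mentioned, and on which $f_0=\pi_{\alpha,0}\circ f_\alpha$ a.e.\
for all $\alpha\in F$. If $m$ is large enough, then for $\alpha\in F$ and
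$n\in B_{\alpha,m}$ the set $A\cap f_\alpha^{-1}(n)$ has at least $k$ points, and it
lies inside $f_0^{-1}(m)$ and inside every set mentioned. Form $s$ by taking $k$ points
from each of these sets. Then $|s|\le k|F|h(m)\le h(m)^2$ for large $m$. So the
requirements are finitely satisfiable.

Lemma \ref{lem:diag} gives $E\in\cu_0$ and sets $s_m$. Shrink $E$ so that
$E\subset B_0$ and one fixed requirement of type (i) is met at every $m\in E$. Put
$A^*=\bigcup_{m\in E}s_m$. By (i), $A^*$ is a pseudo-intersection of $\ca$, so all the
equations hold a.e.\ on $A^*$. By (ii), $|A^*\cap f_\alpha^{-1}(n)|$ tends to infinity
along $B_\alpha\cap\pi_{\alpha,0}^{-1}(E)\in\cu_\alpha$. Thus $(A^*,\bar f)$ is a cone.
Finally, if $m\in E$ and $s_m$ intersects $[0,x]$, then $m\le f_0(x)$. As $E$ is
$h$-thin, $|A^*\cap[0,x]|\le h(f_0(x))^3\le g(x)$.
\end{proof}

The third operation adds the next map. Among finitely many earlier maps only the last
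one matters, and its fibres are subdivided by \eqref{eq:slice}.

\begin{lemma}\label{lem:next}
If $(A,\seq{f_\alpha:\alpha<\gamma})$ is a cone and $\gamma<\delta$, then there are
$A^*\subset A$ and $f_\gamma\in\Inc$ such that $(A^*,\seq{f_\alpha:\alpha\le\gamma})$
is a cone.
\end{lemma}

\begin{proof}
For $\alpha<\gamma$ put $r_\alpha(n)=A\cap f_\alpha^{-1}(\pi_{\gamma,\alpha}(n))$. Then
$\lim_{\cu_\gamma}|r_\alpha(n)|=\infty$, and for $n<n'$ either
$r_\alpha(n)=r_\alpha(n')$ or $r_\alpha(n)<r_\alpha(n')$. If $\alpha\le\beta<\gamma$,
then \eqref{eq:comm} and the definition of a cone give
$\{n:r_\beta(n)\subset r_\alpha(n)\}\in\cu_\gamma$. So by Lemma \ref{lem:growth} there
is $B\in\cu_\gamma$ such that, whenever $\alpha\le\beta<\gamma$,
\begin{equation}\label{eq:B}
r_\beta(B(l))\subset r_\alpha(B(l))\quad\text{and}\quad|r_\beta(B(l))|\ge(l+1)^2
\quad\text{for almost all }l.
\end{equation}
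The sets $J_m=\{l:\pi_{\gamma,0}(B(l))=m\}$ are consecutive finite intervals, possibly
empty. For $\alpha<\gamma$ consider the following requirement at $m$ on a finite
sequence $d$ of finite sets:
\begin{itemize}[leftmargin=4em]
\item[$(*)_\alpha$] $d$ is a block sequence indexed by $J_m$, with $|d(l)|=l+1$ and
$d(l)\subset r_\alpha(B(l))$.
\end{itemize}
Given finitely many of these, let $\beta$ be the largest index. By \eqref{eq:slice} and
\eqref{eq:B}, the choice $d(l)=r_\beta(B(l))^{[l]}$ meets them all at almost every $m$.

Apply Lemma \ref{lem:diag} to get $E\in\cu_0$ and sequences $\seq{d(l):l\in J_m}$ for
$m\in E$. Remove finitely many points from $E$ so that $(*)_0$ is met at every
$m\in E$, and put $L=\bigcup_{m\in E}J_m$. Since $d(l)\subset A\cap f_0^{-1}(m)$ for
$l\in J_m$, the whole of $\seq{d(l):l\in L}$ is a block sequence. Let $A^*\subset A$ be
its union, and choose $f_\gamma\in\Inc$ with value $B(l)$ on $d(l)$ for each $l\in L$.

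The set $\{B(l):l\in L\}=B\cap\pi_{\gamma,0}^{-1}(E)$ is in $\cu_\gamma$, and
$|d(l)|=l+1$, so $A^*$ is large at $\gamma$. For $\alpha<\gamma$, $(*)_\alpha$ gives
$f_\alpha=\pi_{\gamma,\alpha}\circ f_\gamma$ a.e.\ on $A^*$. By Remark
\ref{rem:large}(3), $A^*$ is also large at $\alpha$.
\end{proof}

\section{Putting an ultrafilter above a chain}

Write $\cu\lhd\cv$ if there is $f\in\Inc$ such that every member of $\cv$ is
$(f,\cu)$-large. In that case $f(\cv)=\cu$ by Remark \ref{rem:large}(1). Also
$\cu\ne\cv$, for otherwise $f$ would be the identity on a member of $\cv$ by Lemma
\ref{lem:unique}, and that member would not be large. By Remark \ref{rem:large}(3),
$\cu'\rb\cu\lhd\cv$ implies $\cu'\lhd\cv$.

\begin{theorem}[$\MA$]\label{thm:top}
For every chain $\seq{\cu_\alpha:\alpha<\delta}$ with $\delta<\cc^+$ there is a rapid
$P_\cc$-point $\cv$ such that $\cu_\alpha\lhd\cv$ for all $\alpha<\delta$.
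\end{theorem}

\begin{proof}
If $\delta=0$, take any rapid $P_\cc$-point. Otherwise, after passing to a cofinal
subsequence, we may assume that $0<\delta\le\cc$. Let $\seq{(X_i,g_i):0<i<\cc}$
enumerate $\mathcal P(\omega)\times\Inc$. We construct a $\subset^*$-decreasing
sequence $\seq{A_i:i<\cc}$ and maps $f_\alpha$ ($\alpha<\delta$) so that
\[
(A_i,\seq{f_\alpha:\alpha<\min\{i+1,\delta\}})\text{ is a cone for every }i<\cc.
\]
Start with $A_0=\omega$ and $f_0(x)=\lfloor\sqrt x\rfloor$.

At stage $i>0$ let $\gamma=\min\{i,\delta\}$. For $j<i$ and $\alpha<\gamma$, the set
$A_j$ almost contains $A_{\max\{j,\alpha\}}$, so it is large at $\alpha$. For
$\alpha\le\beta<\gamma$ we have $f_\alpha=\pi_{\beta,\alpha}\circ f_\beta$ a.e.\ on
$A_\beta$. So Lemma \ref{lem:thin} gives a cone of height $\gamma$ whose set is a
$g_i$-thin pseudo-intersection of $\{A_j:j<i\}$. By Lemma \ref{lem:decide}, shrink this
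set so that it is contained in $X_i$ or disjoint from $X_i$. If $i<\delta$, shrink it
again and define $f_i$ by Lemma \ref{lem:next}. The resulting set is $A_i$.

Let $\cv=\{X:\exists i<\cc\ [A_i\subset^*X]\}$. The $A_i$ are infinite and decide every
subset of $\omega$, so $\cv$ is an ultrafilter. It contains a $g$-thin set for each
$g\in\Inc$, so it is rapid. It is a $P_\cc$-point because $\cc$ is regular. Every $A_i$
is large at every $\alpha<\delta$, so $f_\alpha$ witnesses $\cu_\alpha\lhd\cv$.
\end{proof}

\section{The long chain}\label{sec:long}

It remains to iterate Theorem \ref{thm:top} and pass to a subsequence.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:top} and recursion, extend the given chain to a chain
$\seq{\cv_\xi:\xi<\cc^+}$ with $\cv_\eta\lhd\cv_\xi$ whenever $\eta<\xi$ and
$\xi\ge\delta$. The new terms are pairwise distinct. Suppose that
$\delta\le\beta<\cc^+$ and that $\cu_\alpha$ has been chosen among the $\cv_\xi$ for
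each $\alpha<\beta$. By Theorem \ref{thm:dt}, at most $\cc$ ultrafilters are Tukey
below some $\cu_\alpha$ with $\alpha<\beta$. So there is $\xi\ge\delta$, above all the
indices used so far, such that $\cv_\xi$ is not one of them. Put $\cu_\beta=\cv_\xi$.

The resulting sequence is as required. Its last assertion is the case $\delta=0$, since
$\rb$ implies $\le_{RK}$ and $\le_{RK}$ implies $\le_T$.
\end{proof}

\begin{remark}\label{rem:lhd}
The proof also gives $\cu_\alpha\lhd\cu_\beta$ whenever $\alpha<\beta$ and
$\beta\ge\delta$.
\end{remark}

\section{Generic sequences}\label{sec:generic}

Assume $\CH$ in this section. The results of \cite{kr} are formally stated for generic
sequences. We recall this notion, show that its two anticipation clauses follow from
the others, and deduce those statements from Theorem \ref{thm:main}.

Let $\PP$ be the set of block sequences $c=\seq{c(l):l<\omega}$ with $|c(l)|$ strictly
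increasing, and let $\sset(c)=\bigcup_lc(l)$. Write $c\le d$ if for almost all $l$
there is $k\ge l$ with $c(l)\subset d(k)$, and $c\le_0d$ if this holds for all $l$. A
map $\sigma\in\omega^\omega$ is \emph{normal on $c$} if it is $0$ outside $\sset(c)$
and, for some $\psi\in\Inc$, has constant value $\psi(l)$ on each $c(l)$. (In the
language of \cite{kr}, $\seq{\sigma,\psi,c}$ is a normal triple.) It is \emph{normal
above $d$} if it is normal on some $c\ge d$.

Suppose that ultrafilters $\cu_\alpha$ and maps $\sigma_{\beta,\alpha}\in\omega^\omega$
are given for $\alpha\le\beta<\delta$, and let $X\subset\mu<\delta$. A \emph{task on
$X$} consists of a decreasing sequence $\seq{d_j:j<\omega}$ in $\PP$ and maps
$\seq{\tau_\alpha:\alpha\in X}$ such that, for all $\alpha\le\beta$ in $X$:
\begin{enumerate}[label=(\alph*)]
\item $\tau_\alpha''\sset(d_j)\in\cu_\alpha$ for every $j$;
\item $\tau_\alpha=\sigma_{\beta,\alpha}\circ\tau_\beta$ a.e.\ on some $\sset(d_j)$;
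\item $\tau_\alpha$ is normal above some $d_j$.
\end{enumerate}
A \emph{solution at $\mu$ with image $B$} consists of a lower bound $d^*\in\PP$ of the
$d_j$ and a map $\sigma$ normal on $d^*$, such that $\sigma''\sset(d^*)=B$ and, for
each $\alpha\in X$, $\tau_\alpha=\sigma_{\mu,\alpha}\circ\sigma$ a.e.\ on $\sset(d^*)$.

\begin{definition}[{\cite[Definition 2.10]{kr}}]\label{def:generic}
Let $\delta\le\omega_2$. The system $\seq{c^\alpha_i:\alpha<\delta,\ i<\cc}$,
$\seq{\sigma_{\beta,\alpha}:\alpha\le\beta<\delta}$ is \emph{$\delta$-generic} if the
following hold for all indices $\alpha,\beta,\gamma,\mu<\delta$.
\begin{enumerate}
\item $\seq{c^\alpha_i:i<\cc}$ is decreasing in $\PP$.
\item $\cu_\alpha=\{A:\exists i\ [\sset(c^\alpha_i)\subset^*A]\}$ is a rapid P-point.
\item Let $\alpha<\beta$ and $A\in\cu_\beta$, and let $\tau$ be normal above $d\in\PP$
with $\tau''\sset(d)\in\cu_\alpha$. Then there are $d^*\le_0d$ and $\sigma$ normal on
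$d^*$ such that $\sigma''\sset(d^*)$ is in $\cu_\beta$ and almost contained in $A$, and
$\tau=\sigma_{\beta,\alpha}\circ\sigma$ on all of $\sset(d^*)$.
\item $\cu_\beta\not\le_T\cu_\alpha$ for $\alpha<\beta$.
\item For $\alpha\le\beta\le\gamma$ we have $\sigma_{\alpha,\alpha}=\id$,
$\sigma_{\beta,\alpha}(\cu_\beta)=\cu_\alpha$, and
$\sigma_{\gamma,\alpha}=\sigma_{\beta,\alpha}\circ\sigma_{\gamma,\beta}$ on a set in
$\cu_\gamma$. For $\alpha<\beta$, $\sigma_{\beta,\alpha}$ is normal above some
$c^\beta_i$.
\item If $\mu$ has cofinality $\omega$ and $X$ is a countable cofinal subset of $\mu$,
then every task on $X$ has, for cofinally many $i<\cc$, a solution at $\mu$ with image
$\sset(c^\mu_i)$.
\end{enumerate}
\end{definition}

The countability of $X$ in (6) is implicit in \cite{kr}, where only that case is
verified and used; see also Remark \ref{rem:unctble}. The next proof repeats the idea
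of Lemma \ref{lem:next}, with single blocks of the $d_j$ in place of fibres.

\begin{lemma}\label{lem:auto}
Clauses (1), (2) and (5) imply clauses (3) and (6).
\end{lemma}

\begin{proof}
We show that if $X\subset\mu$ is countable and nonempty, then every task on $X$ has a
solution at $\mu$ with image $B$, for all small $B\in\cu_\mu$. This gives (6) at once.
For (3), apply it with $\mu=\beta$, $X=\{\alpha\}$, $\tau_\alpha=\tau$, $d_j=d$ and
$B\subset A$. Then delete sufficiently many initial blocks of $d^*$, reindex, and reset
$\sigma$ to $0$ on the deleted blocks.

Call $(\beta,j)\in X\times\omega$ \emph{admissible} if $\tau_\beta$ is normal above
$d_j$. For each $\beta\in X$ this holds for almost all $j$. For an admissible pair
there is $k_0$ such that $\tau_\beta$ is constant on $d_j(k)$ for $k\ge k_0$, with
values nondecreasing in $k$. By (a) these values form a set in $\cu_\beta$. Let
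$k_{\beta,j}(n)$ be the least $k\ge k_0$ for which the value is
$\sigma_{\mu,\beta}(n)$, or $0$ if there is none. Then
$\lim_{\cu_\mu}k_{\beta,j}=\infty$. By (5) and Lemma \ref{lem:growth}, all small
$B\in\cu_\mu$ have the following properties, for all admissible $(\beta,j)$ and all
$\alpha\le\beta$ in $X$:
\begin{itemize}
\item $\sigma_{\mu,\beta}(B(l))$ is eventually nondecreasing in $l$ and tends to
infinity;
\item $\sigma_{\mu,\alpha}=\sigma_{\beta,\alpha}\circ\sigma_{\mu,\beta}$ a.e.\ on $B$;
\item $k_{\beta,j}(B(l))\ge(l+1)^2$ for almost all $l$.
\end{itemize}
Fix such a $B$ and some $\nu\in X$, and let $J_m=\{l:\sigma_{\mu,\nu}(B(l))=m\}$. For
$j<\omega$ and $\alpha\in X$, consider the following requirements at $m$ on
$\seq{d^*(l):l\in J_m}$:
\begin{itemize}[leftmargin=4em]
\item[(i)] it is a block sequence with $|d^*(l)|=l+1$ and $\min d^*(l)\ge l^2$;
\item[(ii)$_j$] each $d^*(l)$ is contained in some $d_j(k)$ with $k\ge l$;
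\item[(iii)$_\alpha$] $\tau_\alpha$ has constant value $\sigma_{\mu,\alpha}(B(l))$ on
each $d^*(l)$.
\end{itemize}
Given finitely many of these, let $\beta\in X$ bound the ordinals mentioned. Let $j$
bound the integers mentioned, and be so large that $(\beta,j)$ is admissible and $d_j$
witnesses (b) for $\beta$ and each $\alpha$ mentioned. Since $|d_j(k)|>k$, the formula
\[
d^*(l)=d_j\bigl(k_{\beta,j}(B(l))\bigr)^{[l]}
\]
makes sense for almost all $l$. At almost every $m$ it meets (i) by \eqref{eq:slice},
the given instances of (ii) because the $d_j$ decrease, and the given instances of
(iii) by (b) and the choice of $B$.

Apply Lemma \ref{lem:diag}(1) to obtain sets $d^*(l)$. Choose $m_0>0$ such that (i) and
(iii)$_\nu$ are met at all $m\ge m_0$. Choose $l_0$ such that $\sigma_{\mu,\nu}(B(l))$
is nondecreasing and at least $m_0$ for $l\ge l_0$. The normal map $\tau_\nu$ is
nondecreasing on the set where it is nonzero, so $\seq{d^*(l):l\ge l_0}$ is a block
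sequence. For $l<l_0$ redefine $d^*(l)$ to be the interval $[l^2,l^2+l]$. Then
$d^*\in\PP$. Let $\sigma$ be $B(l)$ on $d^*(l)$ and $0$ outside $\sset(d^*)$. By (ii)
and (iii), this is a solution with image $B$.
\end{proof}

We can now derive Theorem 5.1 and Corollary 5.3 of \cite{kr}.

\begin{theorem}[$\CH$]\label{thm:generic}
For $\delta<\omega_2$, every $\delta$-generic sequence extends to an $\omega_2$-generic
sequence. In particular, an $\omega_2$-generic sequence exists.
\end{theorem}

\begin{proof}
By (5), each given $\sigma_{\beta,\alpha}$ agrees with a member of $\Inc$ on a set in
$\cu_\beta$, so the given ultrafilters form a chain. Extend it by Theorem
\ref{thm:main}. Of the new terms keep only those with index $\xi+1$ for some
$\xi\ge\delta$, and reindex. By Remark \ref{rem:lhd}, for each $\beta\ge\delta$ there
is now a rapid P-point $\cw$, namely the former predecessor of $\cu_\beta$, such that
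$\cw\lhd\cu_\beta$ and $\cu_\alpha\rb\cw$ for all $\alpha<\beta$. Fix $\beta$, and let
$f$ and $\rho_\alpha$ in $\Inc$ witness these relations.

Call $c\in\PP$ \emph{good} if $\sset(c)\in\cu_\beta$, $|c(l)|=l+1$ for all $l$, and the
blocks of $c$ are the nonempty sets of the form $\sset(c)\cap f^{-1}(n)$. We claim that
every $A\in\cu_\beta$ contains $\sset(c)$ for some good $c$. By Lemma \ref{lem:growth},
after deleting an initial segment, there is $B\in\cw$ with
$|A\cap f^{-1}(B(l))|\ge l+1$ for all $l$. Let $g(x)=|B\cap[0,f(x)]|$, and take a
$g$-thin $A'\in\cu_\beta$ with $A'\subset A\cap f^{-1}(B)$. Then $A'\cap f^{-1}(B(l))$
has at most $l+1$ elements. Enlarge it to a subset $c(l)$ of $A\cap f^{-1}(B(l))$ with
exactly $l+1$ elements. This proves the claim.

If $c,c'$ are good and $\sset(c')\subset^*\sset(c)$, then almost every $c'(l)$ lies in
some $c(k)$, and comparing sizes gives $k\ge l$. So $c'\le c$. Since $\cu_\beta$ is a
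P-point and $\CH$ holds, we can therefore choose recursively a decreasing sequence
$\seq{c^\beta_i:i<\omega_1}$ of good elements which generates $\cu_\beta$.

Choose distinct ordinals $i(\alpha)<\omega_1$ for $\alpha<\beta$. Let
$\sigma_{\beta,\alpha}$ be $\rho_\alpha\circ f$ on $\sset(c^\beta_{i(\alpha)})$ and $0$
elsewhere, and let $\sigma_{\beta,\beta}=\id$. For $\alpha<\beta$, the map
$\sigma_{\beta,\alpha}$ is normal on $c^\beta_{i(\alpha)}$ and sends $\cu_\beta$ to
$\cu_\alpha$. The commutation required in (5) follows from Lemma \ref{lem:unique}. So
(1), (2), (4) and (5) hold, and Lemma \ref{lem:auto} gives (3) and (6).
\end{proof}

\begin{remark}\label{rem:unctble}
When $\delta=0$, the sequence just constructed satisfies (6) even if uncountable $X$
are allowed, because such an $X$ carries no task. Otherwise, take $\beta\in X$ with
$X\cap\beta$ uncountable, and an infinite pseudo-intersection $P$ of the sets
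$\sset(d_j)$. By (c), each $\tau_\alpha$ tends to infinity along $P$. So by (b), the
infinite set $\tau_\beta''P$ is almost contained in $\sset(c^\beta_{i(\alpha)})$ for
every $\alpha\in X\cap\beta$. These $i(\alpha)$ are cofinal in $\omega_1$, so the
ultrafilter $\cu_\beta$ would have an infinite pseudo-intersection, which is
impossible.
\end{remark}

\end{document}
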